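\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}
\begin{document}
\title[Gain of analyticity]{A short proof of the gain of analyticity for semilinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short self-contained proof of Chihara's theorem on Schr\"odinger equations with gauge invariant derivative nonlinearity: exponentially decaying data of any size yield solutions which, for $t\ne0$, are real-analytic in space and Gevrey of order $2$ in time. All Gevrey exponents $s\geqslant1$ are covered. The ordinary Sobolev energy bound, applied with $u$ and $\bar u$ as independent unknowns, shows that the solution map is holomorphic. The gain of regularity is obtained by composing this map with Galilean boosts.
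\end{abstract}
\maketitle

\section{Introduction}

Our subject is the smoothing effect for the Cauchy problem
\begin{equation}\label{nls}
\p_tu-i\Delta u=f(u,\p u)\quad\text{in }(-T,T)\times\R^n,
\qquad u(0,x)=u_0(x),
\end{equation}
where $u$ is complex-valued and $\p=(\p_1,\dots,\p_n)$ is the spatial gradient. The function $f$ on $\C^{1+n}=\R^{2+2n}$ is supposed to extend to an entire function on $\C^{2+2n}$, to be $O(|z|^3)$ at $z=0$, and to be gauge invariant:
\begin{equation}\label{gauge}
f(e^{i\tau}z)=e^{i\tau}f(z),\qquad z\in\C^{1+n},\ \tau\in\R .
\end{equation}

We write $\jb{x}=(1+|x|^2)^{1/2}$, $D=-i\p$ and $\Lambda=\jb{D}$. The norm and inner product of $L^2(\R^n)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, also for vector-valued functions, and $\|u\|_\sigma=\|\Lambda^\sigma u\|$ is the norm of $H^\sigma$. A number $\theta>n/2+3$ is fixed, and all constants may depend on $n$, $\theta$ and $f$.

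Chihara showed that polynomial decay of $u_0$ turns into finitely many additional derivatives of $u$.

\begin{theorem}[\cite{chihara1}]\label{finite}
Let $\jb{x}^lu_0\in H^\theta$ for an integer $l\geqslant0$. Then \eqref{nls} has a unique solution $u\in C([-T,T];H^\theta)$, where $T>0$ depends only on $\|u_0\|_\theta$, and $\jb{x}^{-|\alpha|}\p^\alpha u\in C([-T,T]\setminus\{0\};H^\theta)$ for $|\alpha|\leqslant l$.
\end{theorem}

Analytic smoothing for exponentially decaying data was studied by Hayashi and Saitoh \cite{hs}; see also \cite{hk} and \cite{hoshino}. Hayashi, Naumkin and Pipolo \cite{hnp} obtained it for derivative nonlinearities with $n=1$ and small data. The general case is the main result of \cite{chihara2}, and it is this result that we prove anew.

\begin{theorem}[\cite{chihara2}]\label{main}
Let $\theta>n/2+3$, $s\geqslant1$, $\ep>0$ and $\exp(\ep\jb{x}^{1/s})u_0\in H^\theta$. Then \eqref{nls} has a unique solution $u\in C([-T,T];H^\theta)$, where $T>0$ depends only on $\|u_0\|_\theta$. There are $M,\rho>0$ such that
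\begin{equation}\label{gevrey}
\|\jb{x}^{-2m-|\alpha|}\p_t^m\p^\alpha u(t)\|_\theta
\leqslant M(\rho|t|)^{-2m-|\alpha|}\,m!^{2s}\alpha!^s
\end{equation}
for $0<|t|\leqslant T$, all integers $m\geqslant0$ and all multi-indices $\alpha$.
\end{theorem}

The proof in \cite{chihara2} is the only one known to us in this generality. It starts from Theorem~\ref{finite} and estimates, uniformly in $l$, the system satisfied by all $(x+2it\p)^\alpha u$ with $|\alpha|\leqslant l$. This takes summation inequalities for matrices indexed by multi-indices, a pseudodifferential calculus with nonsmooth symbols, and a sharp G{\aa}rding inequality for systems of arbitrary size.

We make no energy estimate of higher order or with growing weights. If $u$ and $\bar u$ are regarded as independent, regularized solutions are holomorphic functions of the data. The $H^\theta$ bound, which is needed for existence anyway, then controls all their derivatives with respect to the data by Cauchy's inequalities. Next, multiplying $u_0$ by $e^{ia\cdot x}$ translates the solution by $2ta$, up to a phase. The decay of $u_0$ makes $a\mapsto e^{ia\cdot x}u_0$ a Gevrey map into $H^\theta$, and hence $u(t)$ is a Gevrey function when $t\neq0$. Theorem~\ref{finite} is not used; it comes out of the same argument.

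The ingredients have precedents. Deducing regularity from a symmetry and analytic dependence on parameters is the method of Angenent \cite{angenent} and of Kuksin and Nadirashvili \cite{kn}. They rely on the implicit function theorem, and the Schr\"odinger equations in \cite{kn} have no derivatives in the nonlinearity. Since \eqref{nls} loses a derivative in $C([0,T];H^\theta)$, we use bounded holomorphic approximations instead, as is done for time analyticity in \cite{ft}. Our linear estimate is an elementary version of the method of \cite{chihara1}, which combines diagonalization with Doi's transformation \cite{doi}. We replace the latter by a scalar weight on each frequency cone; compare the one-dimensional gauge transform of \cite{ho} and the local smoothing multipliers of \cite{mmt}. The final passage from space to time derivatives is a shortened form of the induction in \cite[Section~7]{chihara2}.

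Only textbook facts are taken for granted. For $\sigma>n/2$, $H^\sigma$ is an algebra of bounded continuous functions, and a function with bounded derivatives up to order $[\sigma]+1$ is a bounded multiplier on it. For maps from an open ball of a complex Banach space into another such space, Cauchy's formula gives the following (see \cite{hp}).
\begin{itemize}
\item[(H1)] A holomorphic map $\Phi$ bounded by $K$ is Lipschitz on each smaller concentric ball, with a constant depending only on $K$ and the radii. Near each point $y_0$ one has $\Phi(y_0+y)=\sum_k\Phi_k(y,\dots,y)$, with $k$-linear maps $\Phi_k$ of norm at most $C^{k+1}$.
\item[(H2)] A pointwise limit of a uniformly bounded sequence of holomorphic maps is holomorphic.
\end{itemize}

Section~\ref{sec:comm} contains three elementary inequalities, and Section~\ref{sec:linear} an $L^2$ estimate for $2\times2$ systems. The holomorphic solution map is constructed in Section~\ref{sec:energy}. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} returns to Theorem~\ref{finite}.

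\section{Commutator estimates}\label{sec:comm}

A \emph{symbol of order $\sigma$} will mean a locally Lipschitz function $p(\xi)$ with $|p|+\jb{\xi}|\nabla p|\leqslant C\jb{\xi}^\sigma$. If $b(x)=\int e^{ix\cdot\eta}d\nu(\eta)$ for a complex measure $\nu$, put $\|b\|_{\mathcal A}=\int\jb{\eta}\,d|\nu|$. By the Schwarz inequality,
\[
\|b\|_{\mathcal A}\leqslant C\|b\|_{\theta-1},\qquad
\|\psi(\omega\cdot x)\|_{\mathcal A}\leqslant C\|\psi\|_{H^2(\R)}\quad(|\omega|=1).
\]

\begin{lemma}
Let $p$ be a symbol of order $\sigma\in[0,1]$. Then
\begin{align}
\|[p(D),b]z\|&\leqslant C\|b\|_{\mathcal A}\|z\|_{\sigma-1},\label{c1}\\
\|[\Lambda^{\theta-1},b]z\|&\leqslant C\|b\|_{\theta-1}\|z\|_{\theta-2},\label{c2}\\
|z(x)|^2&\leqslant C\int\jb{x-y}^{-2}|\Lambda^{\theta-3}z(y)|^2dy.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
We have $|p(\xi+\eta)-p(\xi)|\leqslant C|\eta|\jb{\xi}^{\sigma-1}$. Indeed, use the gradient bound if $|\eta|\leqslant\jb{\xi}/2$, and otherwise bound both terms by $C|\eta|^\sigma$. So \eqref{c1} follows from
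\[
[p(D),b]z=\int e^{ix\cdot\eta}\bigl(p(D+\eta)-p(D)\bigr)z\,d\nu(\eta).
\]
Young's inequality and the bound
$|\jb{\xi+\eta}^{\theta-1}-\jb{\xi}^{\theta-1}|\leqslant C(\jb{\eta}\jb{\xi}^{\theta-2}+\jb{\eta}^{\theta-1})$
give \eqref{c2}. Finally, the convolution kernel $k$ of $\Lambda^{3-\theta}$ satisfies $\jb{x}k\in L^2$, because $\jb{\xi}^{3-\theta}\in H^1$. Thus \eqref{c3} is the Schwarz inequality.
\end{proof}

\section{Linear systems}\label{sec:linear}

Let $I=[0,T]$, $E=\operatorname{diag}(1,-1)$ and $P_\delta=e^{\delta\Delta}$, where $0\leqslant\delta\leqslant1$. Consider
\[
L=\p_t-iE\Delta-B,\qquad B=\sum_{j=1}^nB_j(t,x)\p_jP_\delta .
\]
We assume that the $2\times2$ matrices $B_j\in C(I;H^{\theta-1})\cap C^1(I;H^{\theta-3})$ satisfy, for $t\in I$,
\begin{gather}
\|B_j(t)\|_{\theta-1}+\|\p_tB_j(t)\|_{\theta-3}\leqslant K_0,\label{b1}\\
\sum_{j=1}^n|B_j(t,x)|\leqslant\int\jb{x-y}^{-2}h(y)\,dy,
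\qquad h\geqslant0,\quad\int h\leqslant R_0.\label{b2}
\end{gather}

\begin{lemma}\label{linear}
Every $v\in C(I;H^2)\cap C^1(I;L^2)$ satisfies
\[
\|v(t)\|^2\leqslant Ae^{Ct}\Bigl(\|v(0)\|^2+\int_0^t\|Lv(\tau)\|^2d\tau\Bigr),\qquad t\in I,
\]
where $A\geqslant1$ depends only on $R_0$, and $C$ only on $R_0$ and $K_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: diagonalization.} Split $B=B^{\rm d}+B^{\rm o}$ into its diagonal and off-diagonal parts, and put
\[
G=\tfrac i2EB^{\rm o}(\mu^2-\Delta)^{-1},
\]
with $\mu=\mu(K_0)\geqslant1$ so large that $\|Gv\|\leqslant\|v\|/2$. By \eqref{b1}, $\p_tB_j$ and $\p^\alpha B_j$, $|\alpha|\leqslant2$, are bounded functions. Hence $GB$, $B^{\rm d}G$, $[\p_t,G]$ and $[\Delta,G]$ are bounded on $L^2$. Since $GE=-EG$,
\[
[iE\Delta,G]=2iEG\Delta+iE[\Delta,G]=B^{\rm o}+2i\mu^2EG+iE[\Delta,G].
\]
Therefore the operator in braces in
\begin{multline*}
(\p_t-iE\Delta-B^{\rm d})(1+G)v\\
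=(1+G)Lv+\bigl\{B^{\rm o}-[iE\Delta,G]+GB-B^{\rm d}G+[\p_t,G]\bigr\}v
\end{multline*}
is bounded on $L^2$. Write $(1+G)v=(v_1,\bar v_2)$.

\emph{Step 2: frequency cones.} Take a finite set $\Omega$ of unit vectors such that $\max_{\omega\in\Omega}\omega\cdot\xi\geqslant3|\xi|/4$ for all $\xi$. The symbols
\[
q_\omega(\xi)=\max\{0,\,1+\omega\cdot\xi-\jb{\xi}/2\}
\]
have order $1$, and their sum is at least $\jb{\xi}/4$. So $p_\omega=q_\omega/\sum_{\omega'}q_{\omega'}$ are nonnegative symbols of order $0$ with sum $1$. By Step 1 and \eqref{c1}, each $z=p_\omega(D)v_k$, $k=1,2$, solves a scalar equation
\[
\p_tz=i\Delta z+b\cdot\p P_\delta z+g,\qquad\|g\|\leqslant C(\|Lv\|+\|v\|),
\]
in which $b_j$ is a diagonal entry of $B_j$ or its conjugate. On the support of $p_\omega$ we have $1+\omega\cdot\xi=\lambda(\xi)$, where $\lambda=q_\omega+\jb{\xi}/2$. Thus $\omega\cdot Dz=\lambda(D)z-z$.

\emph{Step 3: a weight decreasing in the direction $\omega$.} We may suppose $\int h>0$. For $r\in\R$ put
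\[
\phi(r)=\int\jb{r-\omega\cdot y}^{-2}h(y)\,dy,\qquad
\chi(r)=\exp\Bigl(-4\int_{-\infty}^r\phi\Bigr),\qquad
\psi=(\phi\chi)^{1/2}.
\]
Then $e^{-4\pi R_0}\leqslant\chi\leqslant1$ and $\chi'=-4\psi^2$. As $|\phi^{(l)}|\leqslant C_l\phi\leqslant C_lR_0$, all derivatives of $\chi$ are bounded, and $|\psi'|+|\psi''|\leqslant C\psi\in L^2(\R)$. From now on these functions are evaluated at $r=\omega\cdot x$. Then $\|\psi\|_{\mathcal A}+\|\chi b\|_{\mathcal A}\leqslant C$, and \eqref{b2} gives $|\chi b|\leqslant\psi^2$. Integration by parts yields
\[
\frac12\frac{d}{dt}(\chi z,z)
=-4\re(\psi\,\omega\cdot Dz,\psi z)+\re(\chi b\cdot\p P_\delta z,z)+\re(\chi g,z).
\]
For the first term, \eqref{c1} gives
\[
\re(\psi\,\omega\cdot Dz,\psi z)\geqslant(\lambda(D)\psi z,\psi z)-C\|z\|^2
\geqslant\tfrac12\|\psi z\|_{1/2}^2-C\|z\|^2 .
\]
For the second, let $Q=\Lambda^{-1/2}\p P_\delta$. Its symbol has order $1/2$ uniformly in $\delta$, and length at most $\jb{\xi}^{1/2}$. We use \eqref{c1} to commute $\Lambda^{1/2}$ with $\chi b$, and then $Q$ and $\Lambda^{1/2}$ with $\psi$:
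\begin{align*}
|(\chi b\cdot\Lambda^{1/2}Qz,z)|
&\leqslant|(\chi b\cdot Qz,\Lambda^{1/2}z)|+C\|z\|^2\\
&\leqslant\|\psi Qz\|\,\|\psi\Lambda^{1/2}z\|+C\|z\|^2
\leqslant2\|\psi z\|_{1/2}^2+C\|z\|^2 .
\end{align*}
The terms $\|\psi z\|_{1/2}^2$ cancel. Hence $\mathcal E=\sum_{\omega,k}(\chi z,z)$ satisfies $\mathcal E'\leqslant C\|v\|^2+\|Lv\|^2$. Since
\[
(4\,\#\Omega)^{-1}e^{-4\pi R_0}\|v\|^2\leqslant\mathcal E\leqslant\tfrac94\|v\|^2,
\]
Gronwall's inequality proves the lemma.
\end{proof}

\section{Uniform energy estimates and holomorphy}\label{sec:energy}

Expand $f$ and $\bar f$ in powers of $z$ and $\bar z$, and replace each pair $(z_j,\bar z_j)$ by a free variable $W_j\in\C^2$, $0\leqslant j\leqslant n$. This turns $(f,\bar f)$ into an entire $\C^2$-valued function $F(W)$. The $2\times2$ matrices $F_j=\p F/\p W_j$ are $O(|W|^2)$ at $W=0$. For $a\in\C^n$ and a $\C^2$-valued function $w$ put
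\[
\nabla_aw=\bigl(w,(\p_1-ia_1E)w,\dots,(\p_n-ia_nE)w\bigr).
\]
We study the problem
\begin{equation}\label{system}
\p_tw-iE\Delta w=F(\nabla_aP_\delta w),\qquad w(0)=P_\delta w_0,
\end{equation}
for $(w_0,a)$ in the complex ball $\mathcal B_R=\{\|w_0\|_\theta+|a|<R\}$.

\begin{lemma}\label{flow}
Let $\delta=0$. Solutions of \eqref{system} in $C(I;H^\theta)$ are unique. For each $R>0$ there is $T>0$ such that the solution $w=S(w_0,a)$ exists for all $(w_0,a)\in\mathcal B_R$, and $S:\mathcal B_R\to C(I;H^\theta)$ is holomorphic.
\end{lemma}

\begin{proof}
\emph{Step 1: the coefficients.} Let $0\leqslant\delta\leqslant1$ and $(w_0,a)\in\mathcal B_R$. Suppose that $w\in C(I;H^\theta)$ solves \eqref{system} and $\|w(t)\|_\theta\leqslant K$ on $I$. Constants $C_R$ depend only on $R$, and constants $C_K$ only on $R$ and $K$. By the equation, $W=\nabla_aP_\delta w$ satisfies $\|W\|_{\theta-1}+\|\p_tW\|_{\theta-3}\leqslant C_K$. So $B_j=F_j(W)$ satisfies \eqref{b1} with $K_0=C_K$. Moreover,
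\[
|\Lambda^{\theta-3}W(t)|\leqslant W^*:=|\Lambda^{\theta-3}W(0)|+\int_I|\Lambda^{\theta-3}\p_tW|\,d\tau,
\qquad\|W^*\|\leqslant C_R+C_KT.
\]
We require $T$ to be so small that here $C_KT\leqslant1$. Then \eqref{c3} gives $|W|\leqslant C_R$, and hence $|F_j(W)|\leqslant C_R|W|^2$. By \eqref{c3} again, \eqref{b2} holds with $h=C_R(W^*)^2$. Thus Lemma~\ref{linear} applies, and its constant $A$ depends on $R$ but not on $K$. The same is true if $W$ is replaced by a convex combination of two such functions.

\emph{Step 2: a uniform bound.} Let $\delta>0$. The map $(w,a)\mapsto F(\nabla_aP_\delta w)$ from $H^\theta\times\C^n$ to any $H^\sigma$ is holomorphic and bounded on bounded sets. Picard iteration in Duhamel's formula therefore gives a local solution. It is $C^1$ with values in every $H^\sigma$, and it continues as long as $\|w(t)\|_\theta$ stays bounded.

Put $v_0=\Lambda^{\theta-1}w$ and $v_k=\Lambda^{\theta-1}\p_kw$, so that $\sum_{k=0}^n\|v_k\|^2=\|w\|_\theta^2$. In the situation of Step 1 we have $\|Lv_k\|\leqslant C_K$. For $k=0$ this is clear from $Lv_0=\Lambda^{\theta-1}F(W)-Bv_0$. For $k\geqslant1$ it follows from \eqref{c2} and
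\[
\Lambda^{\theta-1}\p_kF(W)=\sum_{j=0}^nF_j(W)(\nabla_aP_\delta v_k)_j
+\sum_{j=0}^n[\Lambda^{\theta-1},F_j(W)]\p_kW_j .
\]
By Lemma~\ref{linear},
\[
\|w(t)\|_\theta^2\leqslant Ae^{C_KT}(R^2+C_KT).
\]
Choose $K^2=4AR^2$, and then $T=T(R)$ so small that the right side is at most $K^2/2$. By continuity in $t$, the solution $w=S_\delta(w_0,a)$ exists on $I$ and is bounded there by $K$.

The map $S_\delta:\mathcal B_R\to C(I;H^\theta)$ is holomorphic. Indeed, on a time step whose length depends only on $\delta$, $R$ and $K$, the Picard iterates are holomorphic in the data and in $a$, and they converge uniformly. Finitely many such steps cover $I$.

\emph{Step 3: differences.} Let $w,w'$ be as in Step 1, with the same $(w_0,a)$ and with parameters $\delta,\delta'\in[0,1]$. Then $F(W)-F(W')=\sum_{j=0}^nB_j(W_j-W_j')$, where
\begin{gather*}
B_j=\int_0^1F_j(\tau W+(1-\tau)W')\,d\tau,\\
W-W'=\nabla_aP_\delta(w-w')+\nabla_a(P_\delta-P_{\delta'})w' .
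\end{gather*}
Since $\|(P_\delta-P_{\delta'})z\|_\sigma\leqslant|\delta-\delta'|\,\|z\|_{\sigma+2}$ and $\theta>3$, the operator $L$ formed with these $B_j$ satisfies
\[
\|L(w-w')\|\leqslant C_K(\|w-w'\|+|\delta-\delta'|),
\]
and $\|w(0)-w'(0)\|\leqslant R|\delta-\delta'|$. Lemma~\ref{linear} and Gronwall's inequality give
\begin{equation}\label{diff}
\sup_{t\in I}\|w(t)-w'(t)\|\leqslant C_K|\delta-\delta'| .
\end{equation}
For $\delta=\delta'=0$ this is uniqueness on an interval whose length depends only on bounds for $a$, $w$ and $w'$. Repeating the argument gives uniqueness on any interval.

\emph{Step 4: the limit $\delta\to0$.} By Step 2 and (H1), the maps $S_\delta$ are Lipschitz on each smaller ball $\mathcal B_{R'}$, uniformly in $\delta$. They also commute with translations in $x$. So if $(w_0,a)\in\mathcal B_{R'}$ and $w_0\in H^{\theta+1}$, then $w=S_\delta(w_0,a)$ satisfies
\[
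\|w(t,\cdot+y)-w(t)\|_\theta\leqslant C\|w_0(\cdot+y)-w_0\|_\theta\leqslant C|y|\,\|w_0\|_{\theta+1}.
\]
Hence $\|w(t)\|_{\theta+1}$ is bounded uniformly in $t$ and $\delta$. Interpolation with \eqref{diff} shows that $S_\delta(w_0,a)$ converges in $C(I;H^\theta)$ as $\delta\to0$. By density and the uniform Lipschitz bound, it converges for every $(w_0,a)\in\mathcal B_R$. The limit solves \eqref{system} with $\delta=0$, and it is holomorphic by (H2).
\end{proof}

\section{Gevrey estimates of solutions}\label{sec:proof}

Let $\gamma$ be a smooth map from a neighborhood of $0\in\R^n$ into a Banach space. We call it \emph{$s$-Gevrey at $0$} if $\|\p^\alpha\gamma(0)\|\leqslant C^{|\alpha|+1}\alpha!^s$ for some $C$ and all $\alpha$. The next lemma is a classical fact.

\begin{lemma}\label{compose}
Let $s\geqslant1$. If $\gamma$ is $s$-Gevrey at $0$ and $\Phi$ is holomorphic near $\gamma(0)$, then $\Phi\circ\gamma$ is $s$-Gevrey at $0$.
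\end{lemma}

\begin{proof}
We may suppose $\gamma(0)=0$. Then
$|\gamma|_r=\sum_\alpha r^{|\alpha|}\alpha!^{-s}\|\p^\alpha\gamma(0)\|$
tends to $0$ with $r$. Expand $\Phi$ at $0$ as in (H1); only the terms with $k\leqslant|\alpha|$ contribute to $\p^\alpha(\Phi\circ\gamma)(0)$. A multinomial coefficient is at most its $s$-th power, so the Leibniz rule gives $|\Phi\circ\gamma|_r\leqslant\sum_kC^{k+1}|\gamma|_r^k$. This is finite for small $r>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $\bar u(-t,x)$ solves \eqref{nls} with the nonlinearity $-\overline{f(\bar z)}$, which satisfies the same hypotheses. So it suffices to treat $t\geqslant0$.

\emph{Step 1: existence and uniqueness.} Apply Lemma~\ref{flow} with $R=2\|u_0\|_\theta+1$, $w_0=(u_0,\bar u_0)$ and $a=0$. For $a=0$ the system is invariant under $(w_1,w_2)\mapsto(\bar w_2,\bar w_1)$. By uniqueness its solution has the form $(u,\bar u)$, and $u$ is the unique solution of \eqref{nls} in $C(I;H^\theta)$.

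\emph{Step 2: space derivatives.} Let $d=[\theta]+1$. The derivatives of $x^\alpha e^{-\ep\jb{x}^{1/s}}$ of order at most $d$ are bounded by
\[
C(1+|\alpha|)^d\jb{x}^{|\alpha|}e^{-\ep\jb{x}^{1/s}}
\leqslant C(1+|\alpha|)^d(s/\ep)^{s|\alpha|}|\alpha|!^s .
\]
As $|\alpha|!\leqslant n^{|\alpha|}\alpha!$, we get $\|x^\alpha u_0\|_\theta\leqslant C^{|\alpha|+1}\alpha!^s$. Hence
\[
\gamma(a)=\bigl((e^{ia\cdot x}u_0,\,e^{-ia\cdot x}\bar u_0),\,a\bigr)\in H^\theta\times\C^n,\qquad a\in\R^n,
\]
is smooth and $s$-Gevrey at $0$. It lies in $\mathcal B_R$ for small $a$.

Consider the Galilean boost
\[
u_a(t,x)=e^{ia\cdot x-it|a|^2}u(t,x-2ta),\qquad a\in\R^n .
\]
It belongs to $C(I;H^\theta)$, and \eqref{gauge} gives
$(\p_t-i\Delta)u_a=f(u_a,(\p-ia)u_a)$.
By uniqueness, for small real $a$,
\begin{equation}\label{boost}
(u_a,\bar u_a)=S(\gamma(a)).
\end{equation}
It follows that
\[
V(a):=e^{it\,a\cdot a}\bigl(u_a,(\p-ia)u_a\bigr)\in C(I;H^{\theta-1})
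\]
is a holomorphic function of $\gamma(a)$. By Lemma~\ref{compose}, $V$ is $s$-Gevrey at $0$. Now
\[
(u,\p u)(t,x-2ta)=e^{-ia\cdot x}V(a)(t,x),
\]
and all $a$-derivatives of the right side are continuous in $(a,t,x)$. So for $t>0$ all space derivatives of $u$ exist and are continuous, and $u$ is smooth there by \eqref{nls}. Differentiating at $a=0$ gives
\begin{equation}\label{identity}
(-2t)^{|\alpha|}\p^\alpha(u,\p u)=\sum_{\beta\leqslant\alpha}\binom{\alpha}{\beta}(-ix)^{\alpha-\beta}\,\p_a^\beta V(0).
\end{equation}
The function $\jb{x}^{-|\alpha|}x^{\alpha-\beta}$ is a product of $|\alpha|$ factors $x_j/\jb{x}$ or $1/\jb{x}$, each a bounded multiplier on $H^{\theta-1}$. Therefore $U=(u,\p u,\bar u,\p\bar u)$ satisfies
\begin{equation}\label{space}
t^{|\alpha|}\|\jb{x}^{-|\alpha|}\p^\alpha U(t)\|_{\theta-1}\leqslant C^{|\alpha|+1}\alpha!^s,\qquad0<t\leqslant T.
\end{equation}

\emph{Step 3: time derivatives.} Equation \eqref{nls}, its gradient and their conjugates take the form
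\begin{equation}\label{div}
\p_tU=\sum_{|\beta|\leqslant2}\p^\beta\bigl(H_\beta(U)\bigr),
\end{equation}
with $H_\beta$ entire and $H_\beta(0)=0$. Fix $t\in(0,T]$, and write $k=2m+|\alpha|$. For $0<r\leqslant1/T$ and $0<\kappa\leqslant1$ put
\[
N_l(g)=\sum_{m=0}^l\sum_\alpha\frac{\kappa^m(rt)^k}{k!^s}\,
\|\jb{x}^{-k}\p_t^m\p^\alpha g(t)\|_{\theta-1}.
\]
By \eqref{space} we can fix $r$ and $M_0$, independent of $t$ and $\kappa$, such that $N_0(U)\leqslant M_0$.

Counting subsets shows that $\binom{m}{m'}\binom{\alpha}{\alpha'}\leqslant\binom{k}{k'}\leqslant\binom{k}{k'}^s$ for $k'=2m'+|\alpha'|$. Since $H^{\theta-1}$ is an algebra, the Leibniz rule gives
\begin{equation}\label{algebra}
N_l(g_1g_2)\leqslant CN_l(g_1)N_l(g_2).
\end{equation}
Summing the power series of $H_\beta$, we obtain $\sum_\beta N_l(H_\beta(U))\leqslant\Psi(N_l(U))$, with an increasing function $\Psi:[0,\infty)\to[0,\infty)$ independent of $l$, $t$ and $\kappa$.

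Insert \eqref{div} into the term of $N_{l+1}(U)$ with index $(m+1,\alpha)$. We have $2m+|\alpha+\beta|\leqslant2(m+1)+|\alpha|$ and $rt\leqslant1$, and $\jb{x}^{|\beta|-2}$ is a bounded multiplier. So this term is at most $C\kappa$ times the sum over $\beta$ of the terms of $N_l(H_\beta(U))$ with index $(m,\alpha+\beta)$. Hence
\[
N_{l+1}(U)\leqslant M_0+C\kappa\Psi(N_l(U)).
\]
Choose $\kappa$ with $C\kappa\Psi(M_0+1)\leqslant1$. By induction, $N_l(U)\leqslant M_0+1$ for all $l$ and $t$. Finally, $\|g\|_\theta\leqslant\|g\|_{\theta-1}+\|\p g\|_{\theta-1}$ gives
\begin{align*}
\|\jb{x}^{-k}\p_t^m\p^\alpha u(t)\|_\theta
&\leqslant C(1+k)\|\jb{x}^{-k}\p_t^m\p^\alpha U(t)\|_{\theta-1}\\
&\leqslant C(M_0+1)2^k\kappa^{-m}(rt)^{-k}k!^s .
\end{align*}
As $k!\leqslant(n+2)^km!^2\alpha!$, this is \eqref{gevrey} with $\rho=r\sqrt{\kappa}/(2(n+2)^s)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

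Theorem~\ref{finite} is contained in the argument above. Step 1 uses no decay of $u_0$. If $\jb{x}^lu_0\in H^\theta$, then $\gamma$ is of class $C^l$, and by \eqref{boost} so is $a\mapsto u_a\in C(I;H^\theta)$ near $0$. The first component of \eqref{identity}, for $|\alpha|\leqslant l$, then gives the asserted regularity.

Gauge invariance enters only through \eqref{boost}. In particular, Lemma~\ref{flow} shows that the solution of \eqref{nls} depends real-analytically on $u_0\in H^\theta$ for every entire nonlinearity vanishing to third order. The restriction $s\geqslant1$ is needed in Lemma~\ref{compose} and in \eqref{algebra}. The range $1/2\leqslant s<1$, considered for special equations in \cite{hk} and \cite[Section~8]{chihara2}, is not addressed here.

\end{document}
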